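# STABILITY OF PROPORTIONAL FAIRNESS WITH GENERAL SERVICE DISTRIBUTIONS: ROUTING, HEAVY TAILS AND INSENSITIVE BOUNDS

Claude

*Autonomous unpublished manuscript*

We study proportionally fair networks in which users arrive according to Poisson processes and move between classes by Markovian routing. Massoulié proved that such a network is ergodic under the natural load condition when service requirements are exponential or of phase type. We prove this for general distributions with finite mean, and show that the stationary number of users has an exponential tail. The one restriction is an aperiodicity condition, which concerns only classes without external arrivals and holds for every distribution with a density.

For networks without routing, we prove ergodicity under every weighted $\alpha$-fair allocation and for all distributions with finite mean. We also obtain a moment bound that depends on the distributions only through the loads. Under proportional fairness, with $R$ classes and load $1-\varepsilon$, the mean number of users is at most $R\varepsilon^{-1}\log(1/\varepsilon)$.

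**1. Introduction.** Consider a network shared by users from a finite set $\mathcal R$ of classes. When $x_r$ users of class $r$ are present, the class receives a rate $\lambda_r$, which its members share equally. The vector $\lambda$ must lie in a convex capacity set $\mathcal C$. For weights $w_r>0$ and $\alpha\in(0,\infty)$, the $(w,\alpha)$-fair allocation of Mo and Walrand [17] solves

$$\max_{\lambda\in\mathcal C}\sum_{r:x_r>0}w_rx_rU(\lambda_r/x_r),\qquad U'(y)=y^{-\alpha}.\tag{1}$$

The case $\alpha=1$, $w_r\equiv1$ is Kelly's proportional fairness [14].

Suppose that users arrive at random and leave once served, and let $\rho_r$ be the rate at which work is brought to class $r$. The basic question is whether the network is ergodic whenever

$$\rho\in\mathring{\mathcal C}.\tag{2}$$

For exponential service requirements, this was settled by de Veciana, Lee and Konstantopoulos [10] and Bonald and Massoulié [4]. For insensitive allocations the distributions do not matter, but proportional fairness is insensitive only on special topologies [5]. Massoulié [16] showed that under proportional fairness, (2) remains sufficient when users change class by Markovian routing. He deduced ergodicity for phase-type distributions.

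Later work on general distributions has mostly concerned networks without routing. Gromoll and Williams [12] derived a measure-valued fluid model. Paganini, Tang, Ferragut and Andrew [18] found a Lyapunov function for it, and Fu and Williams [11] removed the smoothness assumptions from their argument. Together with a criterion of Lee [15], the results of [18] give ergodicity for a class of light-tailed distributions. For heavy tails they give stability of the fluid model only. Bramson [7] proved ergodicity of weighted max-min fairness under a moment of order greater than two. Both [7] and [15] allow renewal arrivals, which we do not consider. With routing, Bramson, D'Auria and Walton [8] proved stability of proportional scheduling in a different model, made of FIFO packet queues.

Bounds on the stationary distribution are known under similar restrictions. Shah, Tsitsiklis and Zhong [20] obtained exponential tails for exponential requirements. Jonckheere and López [13] studied the large deviations conjectured in [16], for exponential requirements and, on monotone networks, for general ones. Vlasiou, Zhang and Zwart [21] and Wang, Maguluri, Srikant and Ying [22] proved forms of heavy-traffic insensitivity for classes of phase-type distributions.

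To our knowledge, two questions have thus remained open for general networks. The first is whether a finite mean suffices for ergodicity, even without routing. The second is whether the routing theorem of [16] holds beyond phase-type distributions.

Theorem 1 below answers both for proportional fairness, subject to an aperiodicity condition on classes without external arrivals. It also shows that the number of users has an exponential tail, however heavy the tails of the requirements. Theorem 3 answers the first question for all $(w,\alpha)$-fair allocations, with a bound that is uniform over the distributions.

The proof of Theorem 1 follows each user together with a fictitious copy arriving slightly later. A visit to a crowded class multiplies the lag between them by the ratio of the prices $x_r/\lambda_r$ at exit and at entry. By the gradient structure found in [16], the logarithms of these ratios add up to the growth of the population, while the lags themselves telescope. Comparing the two sums gives a pathwise entropy inequality, in the tradition of [6, 8, 16]. Heavy tails are then handled by an induction on the congestion level, in the spirit of good-$\lambda$ inequalities [9].

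Section 2 collects properties of the prices. Section 3 states Theorem 1 and reduces it to a deterministic result, which is proved in Section 4. Section 5 treats $(w,\alpha)$-fairness. Three auxiliary lemmas are proved in the appendices.

**2. Properties of proportionally fair prices.** Write $R=|\mathcal R|$, let $|x|$ be the $\ell^1$ norm, and let $\mathbf 1$ be the vector of ones. Throughout, $\mathcal C$ is compact, convex and nonincreasing, meaning that $0\le\lambda\le\lambda'\in\mathcal C$ implies $\lambda\in\mathcal C$. We assume that $c\mathbf 1\in\mathcal C\subset[0,A]^{\mathcal R}$ for some $c,A>0$.

Let $\lambda(x)$ be the proportionally fair allocation at $x\in\mathbb R_+^{\mathcal R}$, and define the *price* $q_r(x)=x_r/\lambda_r(x)$. When $x_r=0$ we set $\lambda_r(x)=q_r(x)=0$. Each user of class $r$ is served at rate $1/q_r(x)$, and $q$ is homogeneous of degree one.

LEMMA 1. (i) *For all $x\in\mathbb R_+^{\mathcal R}$ and $\lambda'\in\mathcal C$,*

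$$\sum_rq_r(x)\lambda'_r\le|x|.\tag{3}$$

*In particular, $q_r(x)\le|x|/c$.*

(ii) *The function $\Phi(x)=\sum_rx_r\log q_r(x)-|x|$ is continuously differentiable on $(0,\infty)^{\mathcal R}$, with gradient $\log q(x)$.*

PROOF. Part (i) is the first-order optimality condition in (1). By [16, Lemma 2], the function $\sum_rx_r\log\lambda_r(x)$ is continuously differentiable on $(0,\infty)^{\mathcal R}$, with gradient $\log\lambda(x)$. Subtracting it from $\sum_r(x_r\log x_r-x_r)$ gives (ii). □

The next estimate for $q_r$ holds even when other classes are empty.

LEMMA 2. *If $x,y\in\mathbb R_+^{\mathcal R}$ and $x_r,y_r>0$, then*

$$|\log q_r(x)-\log q_r(y)|\le2\sqrt{\frac{|x-y|}{x_r\wedge y_r}}.\tag{4}$$

PROOF. Put $t_s=q_s(x)\lambda_s(y)+q_s(y)\lambda_s(x)-2\sqrt{x_sy_s}$. Each $t_s$ is nonnegative by the arithmetic–geometric mean inequality. By (3),

$$t_r\le\sum_st_s\le\sum_s(\sqrt{x_s}-\sqrt{y_s})^2\le|x-y|.$$

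Let $v=|x-y|/(x_r\wedge y_r)$, and define $\xi>0$ by $\xi^2=\sqrt{y_r/x_r}\,q_r(x)/q_r(y)$. Then $t_r=\sqrt{x_ry_r}(\xi-\xi^{-1})^2$, so $2|\log\xi|\le|\xi-\xi^{-1}|\le\sqrt v$. Also $|\log(y_r/x_r)|\le\log(1+v)\le\sqrt v$. These two bounds give (4). □

**3. Stability with Markovian routing and general service distributions.** We first describe the model and state the main theorem. We then state a deterministic result on finite time windows, and deduce the theorem from it.

External arrivals to class $r$ are Poisson with rate $\bar\nu_r\ge0$. Each visit to class $r$ requires an amount of service with law $G_r$ on $(0,\infty)$. After the visit, the user joins class $s$ with probability $p_{rs}$, and leaves with the remaining probability. Arrivals, requirements and routing choices are all independent. The matrix $P=(p_{rs})$ has spectral radius less than one. Put

$$\nu=(I-P^T)^{-1}\bar\nu,\qquad\rho_r=\nu_r\int\sigma\,G_r(d\sigma),$$

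and assume that every $\nu_r$ is positive. Let $X(t)$ be the right-continuous vector of class populations.

We draw the whole *itinerary* $\theta=(r_1,\sigma_1,\dots,r_m,\sigma_m)$ of a user on arrival. Its *route* is $(r_1,\dots,r_m)$, and its *size* is $\|\theta\|=\sum_j(1+\sigma_j)$. The size bounds both the total work and the number of visits $m=m(\theta)$. The arrivals are the points $(a,\theta)$ with $a>0$ of a Poisson process $\Pi$, defined for all $a\in\mathbb R$, with intensity $da\,\Lambda(d\theta)$. The measure $\Lambda$ has mass $|\bar\nu|$, and on each route it is a multiple of $G_{r_1}\otimes\dots\otimes G_{r_m}$. Since $m$ has a geometric tail, when $\rho$ is finite we have

$$\int\sum_{j:r_j=r}\sigma_j\,d\Lambda=\rho_r,\qquad\int e^{bm}\|\theta\|\,d\Lambda<\infty\quad\text{for some }b>0.\tag{5}$$

The state of the network is the finite list of remaining itineraries, and it evolves as a Markov process. We call it *ergodic* if it reaches the empty state almost surely from every state, and the time between successive entrances to the empty state has finite mean. Each such cycle contains an independent exponential idle period. Ergodicity therefore implies convergence in total variation to a unique stationary law $\pi$ [1, Section VI.1].

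Call a distribution *aperiodic* if it is not carried by a set $a+b\mathbb Z$, $b\ge0$, that misses the origin. Every distribution that is not purely atomic is aperiodic. We shall use the following assumption.

(A) *For every class $r$ with $\bar\nu_r=0$, the distribution $G_r$ is aperiodic.*

The assumption is void when every class has external arrivals, and in particular when there is no routing.

THEOREM 1. *Assume* (A). *Under proportional fairness, the network is ergodic if and only if* (2) *holds. In that case $\mathbf E_\pi e^{b|X|}<\infty$ for some $b>0$.*

Exponential distributions give Theorem 1 of [16], and phase-type distributions give its Theorem 5.

Under (2), we fix $\varepsilon\in(0,1)$ with $\rho/(1-\varepsilon)\in\mathcal C$. By (3),

$$\sum_r\rho_rq_r(x)\le(1-\varepsilon)|x|.\tag{6}$$

A Borel function $F(a,\theta)$ is called *monotone* if, on each route, it is nondecreasing in $a,\sigma_1,\dots,\sigma_m$. The *discrepancy* of a family of points $(a_i,\theta_i)$ on a time interval $W$ is

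$$\sup_F\Big|\sum_{i:a_i\in W}F(a_i,\theta_i)-\int_W\int F\,d\Lambda\,da\Big|,$$

where $F$ ranges over monotone functions with values in $[0,1]$. Passing to a subinterval at most doubles the discrepancy. To see this, extend $F$ by $0$ to the left and by $1$ to the right, and subtract the indicator of the right-hand part.

DEFINITION 1. Let $M\ge2$, $n\ge M^2$, $\eta\in(0,1]$ and $T=Mn$. A *scenario* consists of an initial state and a finite family of arrivals in $(0,T]$. It is *$(M,n,\eta)$-regular* if the following hold.

(R1) $|X(0)|\le2n$.

(R2) The users of size greater than $\eta M$ have at most $\eta n$ visits in total. Initial users are included, with their remaining itineraries.

(R3) The discrepancy of the arrivals on $(0,T]$ is at most $T/M^4$.

THEOREM 2. *Assume* (A) *and* (2). *Along any sequence of regular scenarios with $M\to\infty$ and $\eta\to0$,*

$$\operatorname{Leb}\{t\in[0,T]:|X(t)|>n\}=o(T).$$

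Theorem 2 is proved in Section 4. We also need two lemmas, whose proofs are in Appendices A and B.

LEMMA 3. *For every $\zeta>0$ there is $b>0$ such that, for all large $T$, the discrepancy of $\Pi$ on a given interval of length $T$ exceeds $\zeta T$ with probability at most $e^{-bT}$.*

LEMMA 4. *Let $\rho$ be finite, and consider any allocation such that $\lambda_r(x)>0$ whenever $x_r>0$. The network is ergodic if, for every initial state,*

$$\lim_{n\to\infty}\limsup_{H\to\infty}\frac1H\int_0^H\mathbf P(|X(t)|>n)\,dt=0.$$

Finally, for a finite measure $\mu$ on $\mathbb R$, put $\mu^*(t)=\sup_{s>0}\mu([t-s,t+s])/s$. The Hardy–Littlewood inequality [19, Theorem 7.4] states that

$$\operatorname{Leb}\{\mu^*>v\}\le6\mu(\mathbb R)/v,\qquad v>0.\tag{7}$$

PROOF OF THEOREM 1. Suppose that the network is ergodic. The work brought to each class during a cycle equals the work done there, so

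$$\rho=\mathbf E_\pi\lambda(X)\in(1-\pi(X=0))\,\mathcal C.$$

Since $\pi(X=0)>0$ and $\rho$ has positive coordinates, (2) follows.

Conversely, assume (2). By (5), we can let $\eta=\eta_M$ tend to zero so slowly that $\eta^{-2}\int_{\|\theta\|>\eta M}m\|\theta\|\,d\Lambda\to0$. Using this and Theorem 2, fix $M$ so large that

$$\int_{\|\theta\|>\eta M}m\,(6M+8\|\theta\|/c)\,d\Lambda\le\eta/4,\tag{8}$$

and that every $(M,n,\eta)$-regular scenario spends time at most $T/16$ above level $n$.

Fix an initial state, and set $X(t)=0$ for $t<0$. We consider only levels $n\ge M^2$ so large that the initial users have at most $\eta n/2$ visits in total. Put $T=Mn$ and $\ell=T/8$, and define

$$D_n=\big\{s:\operatorname{Leb}\{t\in[s-\ell,s]:|X(t)|>n\}>\ell/2\big\}\subset(0,\infty).$$

The window length in $D_{2n}$ is thus $2\ell$. Call $s\ge0$ *calm* if $\operatorname{Leb}(D_{2n}\cap[s-v,s])\le v/2$ for all $v>0$.

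Let $s$ be calm. For $s'\notin D_{2n}$, the population is at most $2n$ during at least half of $[s'-2\ell,s']$. Integrating over $s'\in[s-v+2\ell,s]$ gives

$$\operatorname{Leb}\{t\in[s-v,s]:|X(t)|\le2n\}\ge(v-2\ell)/4.\tag{9}$$

Taking $v=T$ yields a time $t_0\in[s-T,s-\ell]$ with $|X(t_0)|\le2n$. If $t_0<0$, replace it by $0$. In either case $|X(t_0)|\le2n$, and

$$[s-\ell,s]\cap\mathbb R_+\subset[t_0,t_0+T]\subset[s-T,s+T].$$

While $|X|\le2n$, every user is served at rate at least $c/(2n)$. By (9), a user who arrived at time $s-v$ and is still present at time $s-T$ therefore satisfies

$$\frac c{2n}\Big(\frac{v-2\ell}4-T\Big)\le\|\theta\|.$$

Hence every user present during $[s-T,s+T]$ is either an initial user or a point of

$$Q_s=\{(a,\theta):s-5T-8n\|\theta\|/c\le a\le s+T\}.$$

The set $Q_s$ is deterministic. The itineraries of the points of $\Pi$ in it form a Poisson process with finite intensity $n(6M+8\|\theta\|/c)\Lambda(d\theta)$. For any $s\ge0$, let $\Omega_s$ be the event that:

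- the discrepancy of $\Pi$ on $[s-T,s+T]$ is at most $T/(2M^4)$;
- the points in $Q_s$ of size greater than $\eta M$ have at most $\eta n/2$ visits in total;
- $Q_s$ contains at most $C_1n$ points, where $C_1n$ is twice their mean number.

Lemma 3 and Chernoff's bound, with (5) and (8), give $\mathbf P(\Omega_s^c)\le e^{-bn}$ for large $n$. Here $b>0$ does not depend on $s$ or $n$.

If $s$ is calm and $\Omega_s$ occurs, the scenario starting at $t_0$ is regular. It follows that $s\notin D_n$. Moreover, $|X(s)|\le(C_1+1)n$.

Now fix $H>0$, and put $f(n)=H^{-1}\mathbf E\operatorname{Leb}(D_n\cap[0,H])$. By (7), the times in $[0,H]$ that are not calm have measure at most $12\operatorname{Leb}(D_{2n}\cap[0,H])$. Therefore

$$f(n)\le12f(2n)+e^{-bn}.$$

On $[0,H]$, the population is bounded by $|X(0)|$ plus a Poisson variable, so $12^jf(2^jn)\to0$ as $j\to\infty$. Iteration gives $f(n)\le\sum_{j\ge0}12^je^{-b2^jn}$. For all $n$ above a threshold independent of $H$, we conclude that

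$$\frac1H\int_0^H\mathbf P\big(|X(s)|>(C_1+1)n\big)\,ds\le12f(2n)+e^{-bn}\le2e^{-bn}.$$

Lemma 4 gives ergodicity, and letting $H\to\infty$ gives the exponential tail under $\pi$. □

**4. Pathwise analysis of regular scenarios.** This section proves Theorem 2. All limits are taken along the given sequence of scenarios, whose index is suppressed.

We begin with some consequences of regularity. Let $F$ be monotone with values in $[0,D]$, and let $S=\{0<a\le T',\ \|\theta\|\le B\}$ with $T'\le T$. For $a\in(0,T]$, both $F$ and $F\mathbf 1_{S^c}$ are monotone. Thus (R3) gives

$$\Big|\sum_{(a_i,\theta_i)\in S}F(a_i,\theta_i)-\iint_SF\,d\Lambda\,da\Big|\le2DT/M^4.\tag{10}$$

Put $\tau(B)=\int_{\|\theta\|>B}\|\theta\|\,d\Lambda$, which tends to zero as $B\to\infty$. By (10), uniformly in $B\ge0$,

$$\sum_{i:B<\|\theta_i\|\le M}\|\theta_i\|\le(\tau(B)+o(1))T.\tag{11}$$

By (R1) and (R2), the initial users have at most $2\eta T+\eta n=o(T)$ visits. By (11) and (R2), there are $O(T)$ visits altogether, and any set of $o(T)$ users has $o(T)$ visits.

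Given $T'\in[0,T]$, *freeze* the population outside $[0,T']$: replace $X(t)$ by $X(0)$ for $t<0$, and by $X(T')$ for $t>T'$. With $1/0=\infty$, define

$$\phi_r^\sigma(a)=\inf\Big\{t\ge a:\int_a^t\frac{ds}{q_r(X(s))}\ge\sigma\Big\}.\tag{12}$$

This is the exit time of a fictitious user who enters class $r$ at time $a$ with requirement $\sigma$. Such a user does not affect the allocation, and exits at once whenever the class is empty. The map $\phi_r^\sigma(a)$ is nondecreasing in $a$ and $\sigma$, and

$$\phi_r^{\sigma+\sigma'}=\phi_r^{\sigma'}\circ\phi_r^\sigma.$$

Put $d_0(a,\theta)=a$ and $d_j=\phi_{r_j}^{\sigma_j}\circ d_{j-1}$ for $1\le j\le m$. Write $d=d_m$, and set $d_j=d$ for $j>m$. These functions are monotone. For an actual arrival they give the true transition times, up to time $T'$. For $h>0$, define the *lags*

$$\Delta_j(a,\theta)=d_j(a+h,\theta)-d_j(a,\theta),\qquad\Delta=\Delta_m.$$

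The following counting lemma, proved in Appendix C, controls visits to nearly empty classes.

LEMMA 5. *Consider a finite family of nonempty integer intervals in $\{0,\dots,N\}$. Let $y_k$ be the number of them that contain $k$, and put $y(I)=\min_{k\in I}y_k$. For $v>0$, at most $4(N+1)/v$ intervals of the family have cardinality $|I|\ge v\,y(I)$.*

The main estimate says that lags are nearly preserved from arrival to departure.

LEMMA 6. *We have $\sup_{t\le T}|X(t)|=o(T)$. Moreover, for $T'=T$ one can choose $h\in[n/M,n/\sqrt M]$ so that*

$$\int_0^Te(a)\,da=o(T),\qquad\text{where }e(a)=\int_{\|\theta\|\le M}\Big|\frac{\Delta(a,\theta)}h-1\Big|\,\Lambda(d\theta).$$

PROOF. Let $T'\in[0,T]$ be arbitrary; it may vary along the sequence.

*Step 1: Choice of $h$.* A *transition* is an arrival or the completion of a visit. List the transitions in $(0,T']$ chronologically, breaking ties arbitrarily. They produce population vectors $x^0=X(0),\dots,x^N=X(T')$, with $N=O(T)$ and $|x^k-x^{k-1}|\le2$.

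To each visit begun by time $T'$, associate the interval $I=\{k,\dots,k'\}$ of indices of the vectors in which it is counted. For a visit to class $r$, put $y(I)=\min_{i\in I}x^i_r$. Lemma 5 applies to each class.

Let $u=\log M$. The intervals $(h/u^2,hu^2)$, for $h=u^{4i}n/M\le n/\sqrt M$ and $i=0,1,\dots$, are disjoint, and their number tends to infinity. We can therefore choose $h$ so that only $o(T)$ visits have $y(I)$ in the corresponding interval. Note that

$$h\to\infty,\qquad h=o(n),\qquad T/M^4\le h/M^2.$$

Call a visit *crowded* if $y(I)\ge u^2h$. Call it *brief* if $|I|\le h/u$ and it ends by time $T'$. All but $o(T)$ visits are crowded or brief. Indeed, by Lemma 5 and the choice of $h$, all but $o(T)$ of the uncrowded visits satisfy $y(I)\le h/u^2$ and $|I|<u\,y(I)\le h/u$. If such a visit to class $r$ is unfinished, then $x^N_r\le2h$, so only $O(h)$ of them are unfinished.

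At most $h/u$ arrivals occur strictly inside a brief visit. By (R3), its duration is $O(h/u)$.

*Step 2: The sum of the logarithmic price ratios.* Put $\psi_r(x)=\log q_r(x+h\mathbf 1)$. To a class $r$ visit with interval $\{k,\dots,k'\}$, attach the number $Y=\psi_r(x^{k'})-\psi_r(x^k)$. By Lemma 2,

$$|Y|\le2\sqrt{\frac{2|I|}{y(I)+h}}.\tag{13}$$

By Lemma 5, the $i$th largest value of $|Y|$ is $O(\sqrt{T/i})$. Hence the sum of $|Y|$ over any $o(T)$ visits is $o(T)$.

We sum $Y$ over all visits by grouping the terms according to transitions. If transition $k$ moves a user from class $r$ to class $s$, it contributes $\psi_r(x^{k-1})-\psi_s(x^k)$. For an arrival or a departure, one of these terms is absent. In every case, Lemmas 1(ii) and 2 show that the contribution is

$$\Phi(x^{k-1}+h\mathbf 1)-\Phi(x^k+h\mathbf 1)+O(h^{-1/2}).$$

The remaining terms add up to $\langle x^N,\psi(x^N)\rangle-\langle x^0,\psi(x^0)\rangle$. Now

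$$\langle x,\psi(x)\rangle-\Phi(x+h\mathbf 1)=|x|+Rh-h\sum_r\psi_r(x),$$

and $h|\psi_r(x^N)-\psi_r(x^0)|=O(\sqrt{hT})$ by Lemma 2. Since $|x^0|=o(T)$, we obtain

$$\sum_{\text{visits}}Y=|X(T')|+o(T).\tag{14}$$

*Step 3: From price ratios to lags.* Let $N(t)$ count the listed transitions up to time $t$, and put

$$Z_j(a,\theta)=N(d_j(a+h,\theta))-N(d_j(a-h,\theta)).$$

By telescoping, $\int_0^TZ_j\,da\le2hN$. Both terms in $Z_j$ are monotone and bounded by $N$. So (R3) gives $\sum_iZ_j(a_i,\theta_i)=O(hT)$, uniformly in $j$.

For an actual arrival with $d_j(a,\theta)\le T'$, we have $d_j(a-h,\theta)<d_j(a,\theta)$. This follows by induction on $j$: a fictitious user entering strictly before an actual one, with the same requirement, also exits strictly before. Thus $Z_j$ bounds the number of transitions in the closed interval $[d_j,d_j+\Delta_j]$, even when transitions are simultaneous.

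Let $J=(\log u)^{1/3}$. Call a user arriving in $(0,T']$ *good* if:

- its size is at most $J$;
- each of its visits begun by time $T'$ is crowded or brief, and has $|Y|\le J$;
- $Z_j\le uh$ for $0\le j\le m$.

The preceding estimates show that all but $o(T)$ of these users are good. Consider the $j$th visit of a good user, to class $r$, and write $Y_j$ for its value of $Y$.

Suppose that the visit is crowded, with interval $\{k,\dots,k'\}$. On $[d_{j-1},d_{j-1}+\Delta_{j-1}]$ the population is within $2uh$ of $x^k$, and on $[d_j,d_j+\Delta_j]$ it is within $2uh$ of $x^{k'}$. In particular, class $r$ is nonempty throughout $[d_{j-1},d_j+\Delta_j]$. The user and its delayed copy therefore both receive exactly $\sigma_j$ units of service, which gives

$$\int_{d_{j-1}}^{d_{j-1}+\Delta_{j-1}}\frac{dt}{q_r(X(t))}=\int_{d_j}^{d_j+\Delta_j}\frac{dt}{q_r(X(t))}.$$

By Lemma 2, $\log q_r(X(t))$ is within $O(u^{-1/2})$ of $\psi_r(x^k)$ in the first integral, and of $\psi_r(x^{k'})$ in the second. Hence

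$$\Delta_j=\Delta_{j-1}\exp\big(Y_j+O(u^{-1/2})\big).$$

If the visit is brief, then $\Delta_j\ge\Delta_{j-1}-O(h/u)$, and $Y_j=O(u^{-1/2})$ by (13). If the visit begins after $T'$, then $\Delta_j=\Delta_{j-1}$, and we set $Y_j=0$.

Since $\Delta_0=h$ and $e^{J^2}=u^{o(1)}$, induction on $j\le m$ gives

$$\Delta_j\ge h\exp\big(Y_1+\dots+Y_j-O(j/\sqrt u)\big)\ge he^{-J^2-1}.$$

The visits of initial users and of users who are not good contribute $o(T)$ to (14). Therefore

$$\sum_{\text{good}}\log(\Delta/h)\ge|X(T')|-o(T).\tag{15}$$

*Step 4: The sum of the lags.* We always have $d(a,\theta)\ge a$, and for $a\ge T'$ we have $d(a,\theta)=a+\sum_j\sigma_jq_{r_j}(X(T'))$. Thus

$$\int_0^{T'}(\Delta-h)\,da=\int_{T'}^{T'+h}(d-a)\,da-\int_0^h(d-a)\,da\le h\sum_j\sigma_jq_{r_j}(X(T')).$$

Let $S=\{0<a\le T',\ \|\theta\|\le M\}$. On $S$, the monotone functions $F=d(a+h,\theta)$ and $F'=d(a,\theta)+h$ are $O(MT)$. After truncation at that level, (10) applies to them with error $O(T^2/M^3)=o(hT)$. Using (5) and (6), we get

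$$\sum_{(a_i,\theta_i)\in S}(\Delta/h-1)\le(1-\varepsilon)|X(T')|+o(T).$$

Subtracting (15) yields

$$\varepsilon|X(T')|+\sum_{\text{good}}\Big(\frac\Delta h-1-\log\frac\Delta h\Big)+\sum_{\text{in }S,\text{ not good}}\frac\Delta h\le o(T).\tag{16}$$

All terms on the left are nonnegative. Choosing $T'$ to maximize $|X|$ proves the first claim.

Now take $T'=T$. For every $\beta>0$ there is $C_\beta$ such that $|v-1|\le\beta+C_\beta(v-1-\log v)$ for all $v>0$. So (16) gives $\sum_S|\Delta/h-1|=o(T)$. Finally, $|\Delta-h|=F\vee F'-F\wedge F'$ is a difference of monotone functions. Another application of (10) proves the second claim. □

PROOF OF THEOREM 2. Take $T'=T$, and $h$ as in Lemma 6. Let $E=\{t\in[0,T]:|X(t)|>n\}$. Suppose that, along a subsequence, $\operatorname{Leb}(E)\ge\kappa T$ for some $\kappa>0$. We rescale the network around a typical point of $E$ and derive a contradiction.

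*Step 1: Choice of a time.* Choose $B_l\uparrow\infty$ with $\tau(B_l)\le4^{-l}$. Call a user *$l$-heavy* if it is initial or its size on arrival exceeds $B_l$. Let $W_l(t)$ be the number of such users present at time $t$. Let $\mu_l$ be the counting measure of their transition times in $(0,T]$, and let $\mu$ be that of all transitions. Then $\mu(\mathbb R)=O(T)$, and for fixed $l$,

$$\mu_l(\mathbb R)\le(2\cdot4^{-l}+o(1))T,\qquad\int_E\frac{W_l(t)}{|X(t)|}\,dt\le(4^{-l}/c+o(1))T.$$

The first bound follows from (11) and the counts of visits after it. For the second, Lemma 1(i) shows that each user contributes at most $\|\theta\|/c$ to the integral. We use this, with (11) and (R1), for users of size at most $\eta M$. There are at most $\eta n$ other users, and together they contribute at most $\eta T$, since $|X|>n$ on $E$.

Let $e^*$ be the maximal function of $e(a)\mathbf 1_{[0,T]}(a)\,da$. By Markov's inequality and (7), the subset of $E$ where $W_l>2^{-l}|X|$ or $\mu_l^*>2^{-l}$ has measure at most $(O(2^{-l})+o(1))T$. These bounds are summable in $l$, apart from the $o(1)$ terms. A diagonal choice, together with Lemma 6 and (7), therefore gives constants $C,l_0$ and times $t\in E\cap[\kappa T/8,T-\kappa T/8]$ such that

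$$\mu^*(t)\le C,\qquad e^*(t)\to0,\qquad W_l(t)\le2^{-l}|X(t)|,\qquad\mu_l^*(t)\le2^{-l}.\tag{17}$$

The last two bounds hold eventually for each fixed $l\ge l_0$.

Put $z=|X(t)|$. Then $z>n$, $h=o(z)$ and $z=o(T)$. Define

$$\hat x(s)=\frac{X(t+zs)}z,\qquad\hat\phi_r^\sigma(s)=\frac{\phi_r^\sigma(t+zs)-t}z,$$

and define $\hat d_j$ and $\hat d$ in the same way. By homogeneity, (12) holds for the rescaled objects. By (17), $|\hat x(s)|\le1+C|s|$, so Lemma 1(i) gives

$$\int_s^{\hat\phi_r^\sigma(s)}\frac{c\,dv}{1+C|v|}\le\sigma.\tag{18}$$

In particular, $0\le\hat\phi_r^\sigma(s)-s=O(\sigma)$, uniformly for $(s,\sigma)$ in bounded sets.

*Step 2: The exit maps approach translations.* Consider sequences of nondecreasing maps of $\mathbb R$ that are uniformly bounded on bounded sets. Call such a sequence $f$ *rigid* if $f(s)-s-f(0)\to0$ locally uniformly.

If two of $f$, $g$ and $g\circ f$ are rigid, then so is the third. When $g$ is one of the two, this follows from $g(f(s))=f(s)+g(0)+o(1)$. In the remaining case, fix $\beta>0$. Eventually, on any bounded set,

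$$f(s-f(0)-\beta)\le s\le f(s-f(0)+\beta).$$

Applying $g$ and letting $\beta\downarrow0$ shows that $g$ is rigid.

We next show that $\hat d(\cdot,\theta)$ is rigid. The average $\bar d(a)=h^{-1}\int_a^{a+h}d(v,\theta)\,dv$ satisfies $\bar d(a-h)\le d(a,\theta)\le\bar d(a)$, and $\bar d'=\Delta/h$ almost everywhere. For fixed $k$, the oscillation of $d(a,\theta)-a$ over $|a-t|\le kz$ is thus eventually at most

$$h+\int_{|a-t|\le(k+1)z}|\Delta(a,\theta)/h-1|\,da.$$

The range of integration eventually lies in $[0,T]$. By (17), the $\Lambda$-integral of this bound over $\|\theta\|\le M$ is $o(z)$. Along a further subsequence, $\hat d(\cdot,\theta)$ is therefore rigid for $\Lambda$-almost every $\theta$.

Let

$$\Gamma_r=\{\pm\sigma:\sigma\ge0\text{ and }\hat\phi_r^\sigma\text{ is rigid}\}.$$

The semigroup property and the rule for compositions show that $\Gamma_r$ is a group. It is closed, because (18) and the semigroup property give $|\hat\phi_r^\sigma-\hat\phi_r^{\sigma'}|=O(|\sigma-\sigma'|)$ locally uniformly. Thus $\Gamma_r$ is either $\mathbb R$ or $b\mathbb Z$ for some $b\ge0$.

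We claim that $G_r(\Gamma_r)=1$ for every $r$. We use induction on the least number of further visits after which a class $r$ user can leave. Choose a route of positive mass with $r_j=r$ that follows a shortest path to the exit after step $j$. If $\bar\nu_r>0$, choose it with $j=1$. By the induction hypothesis, the maps for the visits after step $j$ are almost surely rigid. Hence so is $\hat d_j=\hat\phi_r^{\sigma_j}\circ\hat d_{j-1}$.

If $j=1$, this is the claim. Otherwise, by Fubini's theorem we can fix $\sigma_1,\dots,\sigma_{j-1}$ so that $\hat\phi_r^\sigma\circ\hat d_{j-1}$ is rigid for $G_r$-almost every $\sigma$. For two such values $\sigma<\sigma'$, the rule for compositions gives $\sigma'-\sigma\in\Gamma_r$. So $G_r$ is carried by a coset of $\Gamma_r$. By (A), this coset is $\Gamma_r$ itself, and the claim follows.

Consequently, for almost every $\theta$, all the maps $\hat d_j$ are rigid, and

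$$\hat d_j(0)-\hat d_{j-1}(0)=\hat\phi_{r_j}^{\sigma_j}(0)+o(1).$$

*Step 3: Counting the population.* Fix $s\in\mathbb R$ and $l\ge l_0$. An arriving user is making its $j$th visit at time $t+zs$ exactly when $d_{j-1}\le t+zs<d_j$. The indicator of this event is a difference of monotone functions. By (10), the number of class $r$ users then present who are not $l$-heavy, divided by $z$, equals

$$\int_{\|\theta\|\le B_l}\sum_{j:r_j=r}\operatorname{Leb}\{v:\hat d_{j-1}(v)\le s<\hat d_j(v)\}\,d\Lambda+o(1).$$

Here (18) confines $v$ to a fixed bounded set, so the constraint $t+zv\in(0,T]$ eventually holds automatically. By Step 2 and dominated convergence, the expression equals $y_r^l+o(1)$, where

$$y_r^l=\int_{\|\theta\|\le B_l}\sum_{j:r_j=r}\hat\phi_r^{\sigma_j}(0)\,d\Lambda.$$

By (17), $W_l(t+zs)\le2^{-l}(1+|s|)z$. Therefore

$$\limsup|\hat x_r(s)-y_r^l|\le2^{-l}(1+|s|).\tag{19}$$

Since $y_r^l$ does not depend on $s$ and $l$ is arbitrary, $\hat x(s)-\hat x(0)\to0$. Along a last subsequence, $\hat x(s)$ thus converges for every $s$ to the same vector $x$, with $|x|=1$.

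Let $x_r>0$. Lemma 2 gives $q_r(\hat x(s))\to q_r(x)$. Fatou's lemma in (12) then gives $\limsup\hat\phi_r^\sigma(0)\le\sigma q_r(x)$. The integrand defining $y_r^l$ is bounded, so (5) yields $\limsup y_r^l\le\rho_rq_r(x)$. Letting $l\to\infty$ in (19), we find $x_r\le\rho_rq_r(x)$. Summing over $r$ and using (6) gives $1\le1-\varepsilon$, a contradiction. □

REMARK 1. Assumption (A) was used only to pass from the rigidity of whole itineraries to that of single visits. We do not know whether Theorem 1 holds without it. The simplest case left open is that of deterministic requirements in a class with no external arrivals.

**5. Insensitive bounds for weighted $\alpha$-fairness.** We now assume that there is no routing, so that $P=0$ and $\nu=\bar\nu$. In this section $\lambda(x)$ is the $(w,\alpha)$-fair allocation and $q_r=x_r/\lambda_r$. Both are again set to zero for empty classes.

THEOREM 3. *Let $\alpha\in(0,\infty)$, and suppose that $\rho/(1-\varepsilon)\in\mathcal C$ for some $\varepsilon\in(0,1)$. Then the network is ergodic, whatever the distributions $G_r$. The moment $\mathbf E_\pi|X|^\alpha$ is bounded by a constant depending only on $\alpha$, $w$, $\rho$, $\varepsilon$ and $\mathcal C$. For $\alpha=1$,*

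$$\mathbf E_\pi\sum_rw_rX_r\le\frac{\log(1/\varepsilon)}\varepsilon\sum_rw_r.\tag{20}$$

The Lyapunov function below is of the form introduced for the fluid model in [18]; see also [11]. Our addition is to apply it directly to the stochastic network, where the error caused by jumps can be bounded in terms of the loads alone. For a single link and $\alpha=1$, finiteness of the mean without higher moments was shown in [2].

PROOF. Put $\hat\rho=\rho/(1-\varepsilon)$ and $Q(x)=\sum_rw_rq_r^\alpha\lambda_r$. The optimality condition in (1) gives

$$\sum_rw_rq_r^\alpha\hat\rho_r\le Q(x).\tag{21}$$

Let $N_r(y)$ be the number of class $r$ users with residual requirement greater than $y$, and let $\bar G_r(y)=G_r((y,\infty))$. Define

$$b_r(y)=\varepsilon\hat\rho_r+\nu_r\int_y^\infty\bar G_r(v)\,dv,\qquad V_r=\int_0^\infty\frac{N_r(y)^{1+\alpha}}{b_r(y)^\alpha}\,dy,\qquad V=\sum_rw_rV_r.$$

The function $b_r$ decreases from $\hat\rho_r$ to $\varepsilon\hat\rho_r$, so $V$ is finite in every state.

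If the class $r$ residuals are $y_1\ge\dots\ge y_{x_r}$, then

$$V_r=\sum_k\big(k^{1+\alpha}-(k-1)^{1+\alpha}\big)\int_0^{y_k}b_r(y)^{-\alpha}\,dy.$$

Thus $V_r$ is continuous at departures. Between arrivals each $y_k$ decreases at rate $1/q_r$, and $(b_r^{-\alpha})'=\alpha\nu_r\bar G_rb_r^{-\alpha-1}$ almost everywhere. Arrivals increase $N_r(y)$ by one at rate $\nu_r\bar G_r(y)$. The drift of $V_r$ is therefore

$$\mathcal AV_r=-\frac{q_r^\alpha\lambda_r^{1+\alpha}}{\hat\rho_r^\alpha}+\int_0^\infty\left[\frac{(N_r+1)^{1+\alpha}-N_r^{1+\alpha}}{b_r^\alpha}-\frac\alpha{q_r}\Big(\frac{N_r}{b_r}\Big)^{1+\alpha}\right]\nu_r\bar G_r\,dy,\tag{22}$$

where the two negative terms are zero if $x_r=0$.

The arrival part of (22) is $O((1+x_r)^\alpha)$, which is integrable along the process on finite time intervals. The compensation formula for Poisson processes gives, from any initial state,

$$0\le\mathbf EV(H)=V(0)+\mathbf E\int_0^H\mathcal AV(t)\,dt.\tag{23}$$

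By convexity, $\lambda_r^{1+\alpha}\hat\rho_r^{-\alpha}\ge(1+\alpha)\lambda_r-\alpha\hat\rho_r$. By (21), the first terms of (22), weighted by $w_r$, thus add up to at most $-Q$.

For $\alpha=1$, the bracket in (22) is at most $q_r+1/b_r$, and

$$\int_0^\infty\frac{\nu_r\bar G_r}{b_r}\,dy=\log\frac{b_r(0)}{b_r(\infty)}=\log(1/\varepsilon).$$

In this case $Q=\sum_rw_rx_r$. Using (21) again, we obtain

$$\mathcal AV\le-\varepsilon\sum_rw_rx_r+\log(1/\varepsilon)\sum_rw_r.\tag{24}$$

For general $\alpha$, define $\gamma>1$ by $\gamma^{1+\alpha}(1-\varepsilon)=1-\varepsilon/2$. There is $C_0=C_0(\alpha,\varepsilon)$ such that

$$(k+1)^{1+\alpha}-k^{1+\alpha}\le(1+\alpha)\gamma k^\alpha+C_0,\qquad k\ge0.$$

For $q>0$, the maximum of $(1+\alpha)\gamma v^\alpha-\alpha v^{1+\alpha}/q$ over $v\ge0$ is $\gamma^{1+\alpha}q^\alpha$. The bracket in (22) is therefore at most $\gamma^{1+\alpha}q_r^\alpha+C_0(\varepsilon\hat\rho_r)^{-\alpha}$. Hence

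$$\mathcal AV\le-\frac\varepsilon2Q+C_0\sum_rw_r\rho_r(\varepsilon\hat\rho_r)^{-\alpha}.\tag{25}$$

Finally, (21) gives $Q\ge A^{-\alpha}\sum_rw_r\rho_rx_r^\alpha$. By (23) and (25), $\limsup_HH^{-1}\int_0^H\mathbf E|X(t)|^\alpha\,dt$ is bounded by a constant of the stated form. Lemma 4 gives ergodicity, and Fatou's lemma transfers the bound to $\pi$. The same argument with (24) proves (20). □

REMARK 2. The bound (20) is of the right order up to the logarithm. For $\mathcal C=[0,1]^{\mathcal R}$ and $\rho_r=1-\varepsilon$, the classes are independent processor-sharing queues, and the left-hand side equals $(1-\varepsilon)\varepsilon^{-1}\sum_rw_r$. The asymptotics of [22] are sharper as $\varepsilon\to0$ for a fixed phase-type distribution in their class, whereas (20) holds at every load and for all distributions.

## APPENDIX A: PROOF OF LEMMA 3

We use the classical grid argument for uniform laws of large numbers over monotone classes; compare [3].

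Choose finitely many routes that carry all but $\zeta/4$ of the mass of $\Lambda$. Outside an event of exponentially small probability, the other routes have at most $\zeta T/2$ points. They then contribute at most $\zeta T/2$ to the discrepancy.

Consider a chosen route, of length $m$ and mass $\Lambda_0$. Using quantile functions, represent its points as the image of a homogeneous Poisson process on $(0,1)^{m+1}$ under a coordinatewise nondecreasing map. A monotone $F$ becomes a nondecreasing function on the cube.

Divide the cube into $k^{m+1}$ equal open cells. They form at most $(m+1)k^m$ chains in the direction $(1,\dots,1)$. Along each chain, the oscillations of $F$ on the cells add up to at most one. Suppose that every cell count lies between $1-1/k$ and $1+1/k$ times its mean. Then the route contributes at most $\Lambda_0T(m+2)/k$ to the discrepancy, simultaneously for all $F$.

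Fix $k$ so large that these contributions total at most $\zeta T/2$. There are finitely many cells, each with mean proportional to $T$. Chernoff's bound for their counts completes the proof. □

## APPENDIX B: PROOF OF LEMMA 4

Let $v_n>0$ be the smallest service rate of a user in any state with $|x|\le n$. A user spends time at most $\|\theta\|/v_n$ in the network while $|X|\le n$. Consider the times in $[0,H]$ at which $|X|\le n$ and either an initial user or a user of size greater than $B$ is present. Their expected measure is at most

$$O(1)+\frac H{v_n}\int_{\|\theta\|>B}\|\theta\|\,d\Lambda.$$

Let $S$ be the set of states with at most $n$ users, each with remaining work at most $B$. Fix an initial state and $\beta\in(0,1)$. Choosing first $n$ and then $B$ large, we can ensure that the expected fraction of $[0,H]$ spent in $S$ has lower limit at least $1-\beta$. In particular, $S$ is visited at arbitrarily late times with probability at least $1-\beta$.

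From any state in $S$, the network is empty $B/v_n$ time units later if no arrival intervenes. This has probability $e^{-|\bar\nu|B/v_n}>0$. By the strong Markov property, the empty state is reached with probability at least $1-\beta$. Since $\beta$ is arbitrary, it is reached almost surely.

The same bound shows that the expected fraction of time spent empty has a positive lower limit. Each cycle contains one idle period, of mean $1/|\bar\nu|$. By the renewal–reward theorem, the mean cycle length is finite. □

## APPENDIX C: PROOF OF LEMMA 5

For each interval with $|I|\ge v\,y(I)$, choose $k\in I$ with $y_k=y(I)$. At least one of the pieces $I\cap[k,\infty)$ and $I\cap(-\infty,k]$ has cardinality at least $vy_k/2$.

Consider the intervals for which the right-hand piece has this property. Select a piece $I'$ whose left endpoint $k$ is largest, and discard all pieces containing $k$. At most $y_k\le2|I'|/v$ pieces are discarded, and all the remaining ones lie strictly to the left of $I'$. Repeat until no piece remains. The selected pieces are disjoint, so at most $2(N+1)/v$ pieces are discarded in total. The left-hand pieces are treated symmetrically. □
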